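\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\gk}{\mathfrak k}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gf}{\mathfrak f}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
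\newcommand{\UU}{\mathrm U}
\newcommand{\OO}{\mathrm O}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Stabilizers in irreducible representations]{Stabilizers of vectors in irreducible representations of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a simply connected compact simple Lie group. We prove that every closed subgroup $H\subset K$ is the stabilizer of a vector in an irreducible representation of $K$, with exactly two kinds of exceptions. Both occur for $K=\Spin(4n)$, $n\geq 2$: the subgroups which meet the center trivially, and the conjugates of the inverse image of $\SO(2n)\times\SO(2n)$. The answer is the same for real and for complex representations. As a consequence, we classify the affine homogeneous spaces of a complex simple group which occur as orbits, and those which occur as closed orbits, in a simple module.
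\end{abstract}

\maketitle

\section*{Introduction.}

Let $K$ be a compact connected Lie group; all representations will be finite dimensional. A closed subgroup $H\subset K$ is called a \textit{little group} if it is the stabilizer of a vector in an irreducible representation of $K$. If irreducibility is dropped, then every closed subgroup is a stabilizer (see \cite{Mo}). The usual proof passes to a direct sum of several irreducible representations, and it says nothing about what can be done with one. The question of which subgroups are little groups is also a basic one in the theory of symmetry breaking, where it asks which symmetries can survive when the order parameter lies in a single irreducible multiplet. Our purpose is to answer it when $K$ is simple. Taking inverse images, we may and do assume that $K$ is simply connected.

\begin{thm*}[see Thm. \ref{main}]
Let $K$ be a simply connected compact simple Lie group and let $H\subset K$ be a closed subgroup, not necessarily connected. Then $H$ is the stabilizer of a vector in an irreducible complex representation of $K$ if and only if neither of the following holds:
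\begin{itemize}
\item[(E1)] $K=\Spin(4n)$ with $n\geq 2$, and $H$ meets the center of $K$ trivially;
\item[(E2)] $K=\Spin(4n)$ with $n\geq 2$, and $H$ is conjugate to the inverse image of $\SO(2n)\times\SO(2n)$.
\end{itemize}
The same is true for irreducible real representations.
\end{thm*}

In particular, every closed subgroup of $\SU(n)$, of $\Sp(n)$, of $\SO(2n+1)$ or of a compact exceptional group is a little group.

The closest earlier result is due to Losev. Let $G$ be a connected complex reductive group and let $R$ be a reductive subgroup. In \cite{Lo2} it is proved that $G/R$ is an orbit in a simple $G$-module if and only if its group of \textit{central automorphisms}, introduced by Knop in \cite{Kn}, is finite cyclic or a one-dimensional torus. For a given subgroup, this group can be computed with the algorithms and tables of \cite{Lo3}. What we add is the determination of all the subgroups of a simple group which satisfy the criterion, together with its extension to real representations. We make no use of the computations of \cite{Lo3}.

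Among other earlier results, the little groups of each irreducible representation of $\SO(3)$ are known (see \cite{Mi}, \cite{LS}), and the finite subgroups of $\SU(3)$ are studied in \cite{MZ}. For stabilizers of lines instead of vectors, the spherical subgroups which occur in simple modules were determined by Bravi and Luna in \cite{BL}.

Our proof starts from the fact that central automorphisms preserve every orbit of the isotropy representation of $K/H$. It then divides according to whether the Lie algebra of $H$ has a \textit{large} simple ideal, a condition on the index of \cite{AVE} which also governs the computations of \cite{Lo1}. If there is no large ideal, we follow a generic line normal to the orbits of the isotropy representation. A degree count shows that the singular points on this line account for all the roots of $K$ which are non-trivial on a principal stabilizer. The character group of the central automorphisms is therefore a subquotient of the fundamental group of an \textit{irreducible} root system, and this is cyclic except in type $\mathsf D_{2n}$. This part needs no classification of subgroups. Large ideals form a short known list, and they are treated through their normalizers.

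Section 1 contains notation and a lemma on orthogonal representations. In section 2 we introduce the central automorphisms and prove the criterion in the form we need. Sections 3 and 4 deal with subgroups without and with a large ideal. In section 5 we deduce the main theorem and its consequences for complex groups.

\section{Preliminaries.}

From now on $K$ is a simply connected compact simple Lie group and $H\subset K$ is a closed subgroup. Lie algebras are denoted by the corresponding gothic letters. Fix an invariant scalar product on $\gk$ and set $\gm=\gh^\perp$. A compact abelian Lie group is called \textit{cyclic} if it embeds in the circle, that is, if its character group is cyclic. Closed subgroups and quotients of a cyclic group are cyclic.

We use the Borel--Weil theorem to identify the irreducible complex $K$-module $V_\lambda$ of highest weight $\lambda$ with the space of holomorphic sections of a line bundle on the flag manifold of $K$. The product of non-zero vectors of $V_\lambda$ and $V_\mu$ is then a non-zero vector of $V_{\lambda+\mu}$, and a non-zero vector of $V_\lambda$ is determined up to a scalar by its divisor.

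Let $E$ be an orthogonal representation of a compact Lie group $M$, of cohomogeneity $c$. For $w\in E$, denote by $\nu_w$ the normal space at $w$ to the orbit $Mw$, and write
\[
\nu_w=\nu_w^{M_w}\oplus\nu'_w
\]
as an orthogonal sum. Recall the following consequences of the slice theorem (see \cite[Ch. IV]{Br}).
\begin{itemize}
\item[(1)] The principal points form an open dense subset of $E$. If $v$ is principal, then $M_v$ acts trivially on $\nu_v$ and $\dim\nu_v=c$.
\item[(2)] For every $w$, the action of $M_w$ on $\nu_w$ has cohomogeneity $c$.
\item[(3)] There are finitely many orbit type strata. The one through $w$ is a manifold of dimension $\dim Mw+\dim\nu_w^{M_w}$.
\end{itemize}

\begin{lem}\label{lines}
For almost every pair $(v,u)$ with $v$ principal and $u\in\nu_v$, the following holds at every point $w\in v+\R u$: the vector $u$ lies in $\nu_w$, and either $\nu'_w=0$ or $M_w$ is transitive on the unit sphere of $\nu'_w$.
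\end{lem}

\begin{proof}
Since the Lie algebra of $M$ acts by skew-symmetric operators, $u\in\nu_v$ implies $u\in\nu_{v+tu}$. The pairs $(v,u)$ form a manifold of dimension $\dim E+c$. Let $\Sigma$ be a stratum and set $e=\dim\nu_w^{M_w}$ for $w\in\Sigma$. By (3), the triples $(w,u,t)$ with $w\in\Sigma$, $u\in\nu_w$ and $t\in\R$ form a manifold of dimension $\dim E+e+1$. Hence, if $e\leq c-2$, the pairs $(w-tu,u)$ form a set of measure zero. If instead $e\geq c-1$, then by (2) the cohomogeneity of $M_w$ on $\nu'_w$ is at most one.
\end{proof}

\section{Central automorphisms.}

Set
\[
\ol H=\{g\in K : g \text{ acts as a scalar on } V_\lambda^H \text{ for every } \lambda\}.
\]
By the Peter--Weyl theorem, $H$ is the subgroup which fixes all the spaces $V_\lambda^H$ pointwise. Thus $\ol H$ normalizes $H$, and we may define
\[
A(K,H)=\ol H/H.
\]
This is the compact form of the group of central automorphisms of \cite{Kn}. If $V_\lambda^H\neq0$, denote by $\chi_\lambda$ the character by which $A(K,H)$ acts on it. The same definition makes sense for a quotient of $K$ by a central subgroup contained in $H$, and it gives the same group.

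\begin{lem}\label{central}
\begin{itemize}
\item[i)] $A(K,H)$ is central in $N_K(H)/H$, and every character of $A(K,H)$ is of the form $\chi_\lambda$.
\item[ii)] $H$ and $\ol H$ have the same orbits in $\gm$.
\end{itemize}
\end{lem}

\begin{proof}
i). The commutator of an element of $\ol H$ with an element of $N_K(H)$ acts trivially on every $V_\lambda^H$, so it lies in $H$. The characters $\chi_\lambda$ form a group, as one sees by multiplying invariant vectors and by passing to dual modules. Since they separate the points of $A(K,H)$, they are all its characters.

ii). Let $g\in\ol H$. Right translation by $g$ acts as a scalar on each isotypic component of the space of functions on $K/H$, so it commutes with all the $K$-invariant differential operators on $K/H$. Every homogeneous $H$-invariant polynomial on $\gm$ is the symbol of such an operator, hence it is fixed by $g$. The invariant polynomials of a compact group separate its orbits, and the claim follows.
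\end{proof}

The equivalence of i) and iii) in the next proposition is the compact version of \cite[Thm. 1.3]{Lo2}. We give a proof because the real case requires some control on the vector. The use of a divisor with distinct multiplicities to cut down a stabilizer also appears in \cite[\S2.4]{BL}.

\begin{prop}\label{criterion}
The following conditions are equivalent:
\begin{itemize}
\item[i)] $H$ is the stabilizer of a vector in an irreducible complex $K$-module;
\item[ii)] $H$ is the stabilizer of a vector in an irreducible real $K$-module;
\item[iii)] $A(K,H)$ is cyclic.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $H\neq K$. An irreducible real module either carries an invariant complex structure or has an irreducible complexification, so ii) implies i). If $H$ is the stabilizer of $v\in V_\lambda$, then $\chi_\lambda$ is faithful, so i) implies iii).

Suppose that $A(K,H)$ has a faithful character $\chi$. The group $\ol H$ is the intersection of the stabilizers of the lines contained in the spaces $V_\lambda^H$. Descending chains of compact Lie groups are stationary, so there are non-zero vectors $v_i\in V_{\lambda_i}^H$, $1\leq i\leq r$, such that $\ol H$ is the intersection of the stabilizers of the lines $\C v_i$. We may add further $H$-fixed vectors to this list. By Lemma \ref{central} we can thus write $\chi_{\lambda_i}=\chi^{n_i}$ with $n_i\in\Z$, $n_1=1$ and $n_2=-1$.

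For a prime divisor $D$ of the flag manifold, set $o(D)=(\ord_D v_i)_i\in\N^r$. These vectors take finitely many values. The solutions $a\in\N^r$ of
\begin{equation}\label{exponents}
\textstyle\sum_i a_in_i=1
\end{equation}
are Zariski dense in an affine hyperplane which does not contain the origin, so they are not contained in a finite union of proper linear subspaces. Choose a solution such that the scalar product with $a$ is injective on the set of the vectors $o(D)$, and set
\[
v=v_1^{a_1}\cdots v_r^{a_r}\in V_\lambda^H,\qquad \lambda=\textstyle\sum_i a_i\lambda_i.
\]
If $g\in K$ fixes $v$, then $a\cdot o(gD)=a\cdot o(D)$ for every $D$, whence $o(gD)=o(D)$. So $g$ preserves the divisor of every $v_i$, and $g\in\ol H$. By \eqref{exponents}, $\ol H$ acts on $v$ through $\chi$. Therefore $K_v=H$, which proves i).

To get ii), consider the modules $V_\mu$ with $V_\mu^H\neq0$. If one of them is not self-dual, put one of its $H$-fixed vectors in the list. Avoiding one more proper subspace in the choice of $a$, we can arrange that $V_\lambda$ is not self-dual, hence irreducible over $\R$.

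Suppose that they are all self-dual and that one of them is quaternionic. Let $z\in K$ be the central element which acts as $1$ on the irreducible modules of real type and as $-1$ on those of quaternionic type. Then $z\in\ol H\smallsetminus H$, so $\chi(z)\neq1$. Thus $V_\lambda$ is quaternionic, and again irreducible over $\R$.

Finally, if they are all of real type, then each $V_\mu^H$ is spanned by real vectors and we may choose all the $v_i$ real. The vector $v$ is the projection of $\bigotimes v_i^{\otimes a_i}$ on the Cartan component of $\bigotimes V_{\lambda_i}^{\otimes a_i}$. This component is stable under conjugation, so $v$ lies in a $K$-stable real form of $V_\lambda$.
\end{proof}

\begin{ex}\label{exceptions}
Let $K=\Spin(4n)$ with $n\geq2$. In case (E1), the center $(\Z/2)^2$ of $K$ embeds in $A(K,H)$. In case (E2), $H$ is connected and $K/H$ is symmetric, so $\dim V_\lambda^H\leq1$ for all $\lambda$ and $A(K,H)=N_K(H)/H$. This group is $(\Z/2)^2$: in $\SO(4n)$ it is generated by the exchange of the two summands $\R^{2n}$ and by an element which reverses the orientation of both. In neither case is $A(K,H)$ cyclic.
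\end{ex}

If $E$ is an orthogonal module over a compact Lie algebra, consider the non-negative quadratic form $\kappa_E(x)=-\tr_E(x^2)$.

\begin{dfn}
A simple subalgebra $\gb\subset\gk$ is \textit{large} if $\kappa_\gk(x)<2\kappa_\gb(x)$ for every non-zero $x\in\gb$. A \textit{large ideal} of $\gh$ is a simple ideal which is large in $\gk$.
\end{dfn}

In the language of \cite{AVE}, this means that the $\gb$-module $\gk/\gb$ has index less than one.

\section{Subgroups without large ideals.}

In this section we assume that $\gh$ has no large ideal. The simple ideals and the center of $\gh$ are orthogonal for every invariant form, so the assumption says that $\kappa_\gm\geq\kappa_\gh$ on $\gh$.

We apply section 1 to the action of $\ol H$ on $\gm$. For $w\in\gm$ denote by $\gl_w$ its centralizer in $\gk$, so that $\gh_w=\gh\cap\gl_w$. By Lemma \ref{central} the tangent space to the orbit of $w$ is $[\gh,w]$. Hence, as $\ol H_w$-modules,
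\begin{equation}\label{slice}
\gm\simeq\gh/\gh_w\oplus\nu_w ,
\end{equation}
and our assumption gives
\begin{equation}\label{ineq}
\kappa_{\nu_w}\geq\kappa_{\gh_w}\quad\text{on }\gh_w.
\end{equation}
Moreover $\gl_w$ is orthogonal to $[\gh,w]$, so the orthogonal projection on $\gm$ induces an embedding of $\ol H_w$-modules
\begin{equation}\label{embed}
\gl_w/\gh_w\hookrightarrow\nu_w.
\end{equation}

Fix a pair $(v,u)$ as in Lemma \ref{lines}. We also require that $\dim\gl_v$ and $\dim\gl_u$ equal the minimum of $\dim\gl_w$ over $w\in\gm$; since $v\in\nu_v$, this excludes only a set of measure zero. Set $S=H_v$ and $\ol S=\ol H_v$. By Lemma \ref{central} we have $\ol H=H\ol S$, thus
\[
A(K,H)\simeq\ol S/S.
\]

\begin{lem}\label{regular}
The Lie algebra $\gs$ is abelian, and $v$ and $u$ are regular in $\gk$.
\end{lem}

\begin{proof}
Since $\gs$ acts trivially on $\nu_v$, it is abelian by \eqref{ineq}. If $y\in\gm$, the rank of $\ad(v+ty)$ never exceeds that of $\ad v$. Therefore $\ad y$ maps the kernel $\gl_v$ of $\ad v$ into its image $\gl_v^\perp$, that is, $y$ is orthogonal to $[\gl_v,\gl_v]$. So the semisimple algebra $[\gl_v,\gl_v]$ is contained in $\gh\cap\gl_v=\gs$, and it must be zero. Finally $\dim\gl_u=\dim\gl_v$.
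\end{proof}

Thus $\ol S$ is contained in the maximal torus $T=Z_K(v)$. Denote by $\Phi$ the corresponding root system, by $W$ its Weyl group, by $Q\subset P$ its root and weight lattices, and by $\gk_\alpha=\gk_{-\alpha}\subset\gk$ the real root plane of $\alpha\in\Phi$.

If $E$ is an orthogonal $\ol S$-module, write $E=E_0\oplus E_+$, where $E_0$ is the fixed subspace and $E_+$ is its orthogonal complement. Since $\ol S$ acts trivially on $\gs$ and on $\nu_v$, the map $y\mapsto[y,v]$ is an isomorphism $\gh_+\to\gm_+$. In particular
\begin{equation}\label{double}
\gk_+\simeq\gh_+\oplus\gh_+.
\end{equation}
Notice also that $\ol S$ fixes the regular element $u$. So it lies in the torus $Z_K(u)$, and $(\gl_u)_+=0$.

The next lemma is a linear version of Wilking's isotropy lemma \cite{Wi}, in which we keep track of dimensions.

\begin{lem}\label{focal}
There are distinct points $w_1,\ldots,w_p$ on the line $v+\R u$ such that $(\gh_{w_i})_+\neq0$ for every $i$ and
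\[
\gh_+=(\gh_{w_1})_+\oplus\ldots\oplus(\gh_{w_p})_+.
\]
\end{lem}

\begin{proof}
Define $\psi:\gm_+\to\gm_+$ by $\psi([y,v])=[y,u]$ for $y\in\gh_+$. It is invertible because $(\gl_u)_+=0$. It is symmetric because
\[
\langle[y,u],[y',v]\rangle-\langle[y',u],[y,v]\rangle=-\langle u,[[y,y'],v]\rangle=0.
\]
So it is diagonalizable with non-zero real eigenvalues. The vector $[y,v]$ belongs to the eigenvalue $e$ if and only if $y$ centralizes $v-u/e$.
\end{proof}

Let $\ol\Lambda\subset\Lambda\subset P$ be the groups of the characters of $T$ which are trivial on $\ol S$ and on $S$ respectively. The character group of $A(K,H)$ is $\Lambda/\ol\Lambda$. Identifying $P\otimes\R$ with $\gt$ by the scalar product, the space $\Lambda_\R=\Lambda\otimes\R$ is the orthogonal complement of $\gs$ in $\gt$. It contains the regular element $v$, so that
\[
\Pi_\alpha=\{\lambda\in\Lambda_\R:\langle\lambda,\alpha^\vee\rangle=0\}
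\]
is a hyperplane of $\Lambda_\R$ for every $\alpha\in\Phi$.

\begin{dfn}
Let $\alpha\in\Phi$ be a root which is non-trivial on $\ol S$. We say that:
\begin{itemize}
\item[-] $\alpha$ is of \textit{type} I if $2\alpha\in\ol\Lambda$ and $\alpha^\vee(-1)\in S$;
\item[-] $\alpha$ is of \textit{type} II if there is a root $\alpha'$ orthogonal to $\alpha$ such that $\alpha-\alpha'\in\ol\Lambda$, the image of the cocharacter $\alpha^\vee+\alpha'^\vee$ lies in $S$, and the only roots $\beta$ with $\Pi_\beta=\Pi_\alpha$ are $\pm\alpha$ and $\pm\alpha'$.
\end{itemize}
\end{dfn}

Let $K_0$ be the identity component of the centralizer of $\ol S$. It has Lie algebra $\gk_0$ and maximal torus $T$, and its Weyl group $W_0$ fixes $\ol S$ pointwise. Each of the two types is therefore preserved by $W_0$, and also by the change of sign.

\begin{lem}\label{local}
Let $w$ be one of the points $w_i$, and choose $g\in K_0$ such that $gw\in\gt$. Then
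\[
\dim(\gl_w)_+=2\dim(\gh_w)_+,
\]
and every root which vanishes on $gw$ and is non-trivial on $\ol S$ is of type \textup{I} or \textup{II}.
\end{lem}

\begin{proof}
Conjugating $H$, $v$ and $u$ by $g$ does not change $S$ and $\ol S$. Since this proof does not use that $v\in\gt$, we may keep $T$ fixed and assume that $w\in\gt$. Then $w\in\Lambda_\R$, because $w$ is orthogonal to $\gs$.

The stabilizer of $u$ in $H_w$ is $S$, and $\ol H_w=H_w\ol S$. Since $\gh_w\neq\gs$, the component $u'$ of $u$ in $\nu'_w$ is non-zero. By Lemma \ref{lines}, the orbit $H_wu'=\ol H_wu'\simeq H_w/S$ is a whole sphere in $\nu'_w$, of positive dimension. Hence $\nu'_w\simeq\R\oplus\gh_w/\gs$ as an $\ol S$-module, and \eqref{embed} gives an embedding
\begin{equation}\label{twice}
(\gl_w)_+\hookrightarrow(\gh_w)_+\oplus(\gh_w)_+.
\end{equation}

The kernel of the action of $\gh_w$ on $\nu'_w$ is contained in $\gs$, so it is an abelian ideal and it is central. By the classification of the transitive actions on spheres (\cite{MS}, \cite{Bo}), those with abelian isotropy algebra are given by $\so(2)$ on $\R^2$, by $\so(3)$ on $\R^3$, and by $\su(2)$ or $\mathfrak u(2)$ on $\C^2$. In the last two cases we would have $\kappa_{\nu_w}=\frac12\kappa_{\gh_w}$ on $[\gh_w,\gh_w]\simeq\su(2)$, against \eqref{ineq}. So $\dim\nu'_w$ is $2$ or $3$.

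Suppose that $\dim\nu'_w=2$. Then $\gh_w=\gs\oplus\R x$ is abelian, with $\R x=(\gh_w)_+$. The space $(\gl_w)_+$ is a sum of root planes and contains $x$, so by \eqref{twice} it is a single root plane $\gk_\alpha$. As $\ol S$ preserves the line $\R x\subset\gk_\alpha$, we get $2\alpha\in\ol\Lambda$.

Let $\gb\simeq\su(2)$ be the subalgebra of $\gl_w$ generated by $\gk_\alpha$. The circle $\exp(\R x)\subset H_w$ is a maximal torus of the corresponding subgroup, so it contains the central element $\alpha^\vee(-1)$ of that subgroup. The plane orthogonal to $x$ in $\gb$ is a non-trivial irreducible module for this circle, and by \eqref{embed} it is isomorphic to $\nu'_w$. Hence $\alpha^\vee(-1)$ acts trivially on $\nu'_w$. Thus it fixes $u$ and belongs to $S$, so $\pm\alpha$ are of type I.

Suppose now that $\dim\nu'_w=3$. Then $\gb=[\gh_w,\gh_w]\simeq\so(3)$, and $\nu'_w$ is its adjoint module. By \eqref{slice}, the multiplicity of the adjoint module in $\gk=\gh\oplus\gm$ is even. It is even in $\gl_w^\perp$ too, since $\ad w$ defines on this space a complex structure commuting with $\gb$, while the adjoint module is of real type. So it is even in $\gl_w$. By \eqref{embed} it follows that $\gl_w$ is the sum of two adjoint modules and of a trivial module.

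Choose $x\in\gb\cap\gs$ with eigenvalues $0,\pm2i$ on $\gb$. Exactly two pairs of roots $\pm\alpha,\pm\alpha'$ of $\gl_w$ do not vanish on $x$, and we fix the signs so that $\alpha(x)=\alpha'(x)=2i$. Since $\dim(\gh_w)_+=2$, by \eqref{twice} we have $(\gl_w)_+=\gk_\alpha\oplus\gk_{\alpha'}$, and the two planes are isomorphic $\ol S$-modules. So $\alpha'$ agrees with $\pm\alpha$ on $\ol S$, and evaluation on $x$ shows that $\alpha-\alpha'\in\ol\Lambda$.

The adjoint orbit of $x$ in $\gl_w$ has dimension $4$. Hence the ideal of $\gl_w$ generated by $\gb$ is either $\su(2)\oplus\su(2)$ or $\su(3)$. The latter is impossible, because $\su(3)$ contains the adjoint module of each of its subalgebras $\so(3)\simeq\su(2)$ only once. Thus $\{\pm\alpha\}$ and $\{\pm\alpha'\}$ are irreducible components of the root system of $\gl_w$, and the circle $\exp(\R x)\subset S$ is the image of $\alpha^\vee+\alpha'^\vee$.

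Finally, let $\beta$ be a root with $\Pi_\beta=\Pi_\alpha$. Since $w\in\Pi_\alpha$, it is a root of $\gl_w$. Since $\alpha-\alpha'\in\Lambda_\R\smallsetminus\Pi_\alpha$, it is not orthogonal to both $\alpha$ and $\alpha'$. Therefore $\beta\in\{\pm\alpha,\pm\alpha'\}$, and these four roots are of type II.
\end{proof}

\begin{lem}\label{allroots}
Every root which is non-trivial on $\ol S$ is of type \textup{I} or \textup{II}.
\end{lem}

\begin{proof}
For $y\in\gk_0$ set $f(y)=\det(\ad y|_{\gk_+})$. Since $f(u)\neq0$, the polynomial $t\mapsto f(v+tu)$ has degree $\dim\gk_+$. Write $w_i=v+t_iu$. At $t_i$ the polynomial vanishes to order at least $\dim(\gl_{w_i})_+$. By Lemma \ref{local}, Lemma \ref{focal} and \eqref{double},
\[
\textstyle\sum_i\dim(\gl_{w_i})_+=2\sum_i\dim(\gh_{w_i})_+=2\dim\gh_+=\dim\gk_+.
\]
So the $t_i$ are all of its complex zeros.

Let $\alpha$ be non-trivial on $\ol S$ and set $O=\pm W_0\alpha$. The product of the roots in $O$ is $W_0$-invariant, so by Chevalley's restriction theorem it extends to a $K_0$-invariant homogeneous polynomial $f_O$ on $\gk_0$. On $\gt$, the polynomial $f$ is the product of all the roots which are non-trivial on $\ol S$; hence $f_O$ divides $f$. In particular $f_O(u)\neq0$, so $f_O(v+tu)$ is a non-constant divisor of $f(v+tu)$ and it vanishes at some $t_i$. If $g\in K_0$ is such that $gw_i\in\gt$, then some root of $O$ vanishes on $gw_i$. That root is of type I or II by Lemma \ref{local}, and so is $\alpha$.
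\end{proof}

We can now attach a reflection to every root. The root system $\Delta$ in the next proof plays the role of the one defined for $G$-varieties in \cite{Kn}; the point is that here it is irreducible.

\begin{prop}\label{small}
If $\gh$ has no large ideal, then $A(K,H)$ is finite. It is cyclic unless \textup{(E1)} or \textup{(E2)} holds.
\end{prop}

\begin{proof}
For $\alpha\in\Phi$ define $r_\alpha\in W$ as follows: $r_\alpha=s_\alpha$ if $\alpha\in\ol\Lambda$ or if $\alpha$ is of type I, and $r_\alpha=s_\alpha s_{\alpha'}$ if $\alpha$ is of type II. Let $\lambda\in\Lambda$. In type I the integer $\langle\lambda,\alpha^\vee\rangle$ is even. In type II it equals $-\langle\lambda,\alpha'^\vee\rangle$, so that $\lambda-r_\alpha\lambda=\langle\lambda,\alpha^\vee\rangle(\alpha-\alpha')$. In all three cases we get
\begin{equation}\label{trivial}
\lambda-r_\alpha\lambda\in\ol\Lambda .
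\end{equation}
Hence $r_\alpha$ preserves $\Lambda$ and $\ol\Lambda$, and it acts on $\Lambda_\R$ as the orthogonal reflection in $\Pi_\alpha$. Let $\Gamma\subset W$ be the group generated by the $r_\alpha$.

We claim that $\Gamma$ acts irreducibly on $\Lambda_\R$. Let $\Lambda_\R=E_1\oplus E_2$ be an invariant orthogonal decomposition. The normal line to each $\Pi_\alpha$ lies in $E_1$ or in $E_2$, so each coroot vanishes on exactly one of the two summands. This divides the coroots into two classes. If two non-proportional coroots are not orthogonal, then their sum or their difference is a coroot, so they are in the same class. As $\Phi$ is irreducible, there is only one class. Then one of the $E_j$ is annihilated by all the coroots, and it is zero.

For each reflection $r$ in the image of $\Gamma$ in $\mathrm{GL}(\Lambda_\R)$, take the two generators of the infinite cyclic group $(1-r)\Lambda$. These vectors form a reduced root system $\Delta$ in $\Lambda_\R$, whose Weyl group is the image of $\Gamma$ and whose coroots are integral on $\Lambda$. By the claim $\Delta$ is irreducible. By \eqref{trivial} the group $\Gamma$ acts trivially on $\Lambda/\ol\Lambda$, so the root and weight lattices of $\Delta$ satisfy
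\[
Q(\Delta)\subset\ol\Lambda\subset\Lambda\subset P(\Delta).
\]
Thus $\Lambda/\ol\Lambda$ is finite. Suppose that it is not cyclic. Then $\Delta$ is of type $\mathsf D_{2n}$ with $n\geq2$, and we have $\Lambda=P(\Delta)$ and $\ol\Lambda=Q(\Delta)$. In particular $\Gamma$ permutes the hyperplanes $\Pi_\beta$ transitively.

Assume that some root $\alpha$ is of type II. Then every root is $\Gamma$-conjugate to one of $\pm\alpha,\pm\alpha'$. Since $\alpha^\vee$ and $-\alpha'^\vee$ agree on $\Lambda_\R$, every coroot agrees on $\Lambda_\R$ with some other coroot. This is false for the highest coroot relative to the chamber of $v$, which is the only coroot taking the maximal value on $v\in\Lambda_\R$.

So no root is of type II, and Lemma \ref{allroots} gives $2Q\subset\ol\Lambda$. It follows that $\gs=0$ and $\Gamma=W$, so that $K=\Spin(4n)$. Moreover $\Delta=b\,\Phi$, where $b$ is the positive generator of $\langle\Lambda,\alpha^\vee\rangle$, which does not depend on $\alpha$. Hence $\Lambda=bP$ and $\ol\Lambda=bQ$, with $b=1$ or $b=2$.

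If $b=1$, then $S$ is trivial. Since $S$ contains the intersection of $H$ with the center of $K$, we are in case (E1).

If $b=2$, then $\ol\Lambda=2Q$. In a simply laced root system, comparison of lengths shows that no root lies in $2Q$ and that two roots are congruent modulo $2Q$ only if they are equal or opposite. So $\gk_0=\gt$, and the root planes are the non-trivial isotypic components of the $\ol S$-module $\gk$. We have $\gh\cap\gt=\gs=0$, and by \eqref{double} $\gh$ is the sum of one line in each root plane.

Fix a Chevalley basis adapted to $\gk$. Conjugating by $T$, we may assume that for every simple root $\alpha$ the line $\gh\cap\gk_\alpha$ is spanned by $e_\alpha-e_{-\alpha}$. By induction on the height, the brackets of these elements give $e_\beta-e_{-\beta}\in\gh$ for every positive root $\beta$. So $\gh$ is the fixed algebra of a Chevalley involution, and it is conjugate to the standard $\so(2n)\oplus\so(2n)$. By Example \ref{exceptions}, the identity component $H^\circ$ has index $4$ in its normalizer. As $H^\circ\subset H\subset\ol H\subset N_K(H^\circ)$ and $[\ol H:H]=4$, we conclude that $H=H^\circ$. This is case (E2).
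\end{proof}

\section{Subgroups with a large ideal.}

Large subalgebras are read off from Dynkin's classification of simple subalgebras. We use the list in the following form.

\begin{thm}[{\cite[Prop. 3.5 and Cor. 3.8]{Lo1}}]\label{list}
Up to an automorphism of $K$, the proper large subalgebras of $\gk$ are the Lie algebras of the subgroups $L$ in Table \ref{table}. If a subalgebra of $\gk$ has more than one large ideal, then $K=\Sp(2k)$ and the sum of these ideals is the Lie algebra of $\Sp(k)\times\Sp(k)$.
\end{thm}

\begin{table}[ht]
\caption{Large subgroups $L\subset K$ and their normalizers.}\label{table}
\begin{tabular}{|c|l|l|l|}
\hline
 & $K$ & $L$ & $N_K(L)/L$\\
\hline
1 & $\SU(n)$ & $\SU(k)$, $n/2<k<n$ & $\UU(n-k)$\\
2 & $\Spin(n)$, $n\geq7$ & $\Spin(k)$, $n/2+1<k<n$ & $\OO(n-k)$\\
3 & $\Sp(n)$ & $\Sp(k)$, $n/2\leq k<n$ & $\Sp(n-k)$\\
4 & $\SU(2k)$, $k\geq2$ & $\Sp(k)$ & $\Z/k$\\
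5 & $\SU(2k+1)$, $k\geq2$ & $\Sp(k)$ & $\UU(1)$\\
6 & $\Spin(2k)$, $k\geq5$ odd & $\SU(k)$ & $\UU(1)$\\
7 & $\Spin(2k)$, $k\geq6$ even & $\SU(k)$ & $\UU(1).2$\\
8 & $\Spin(2k+1)$, $k\geq3$ & $\SU(k)$ & $\UU(1).2$\\
9 & $\Spin(n)$, $n=9,10,11$ & $\Spin(7)$ acting on $\R^8$ & $\Z/2$, $\UU(1)$, $\SU(2)$\\
10 & $\Spin(n)$, $n=7,8,9$ & $\mathsf G_2$ & $\Z/2$, $(\Z/2)^2$, $\UU(1).2$\\
11 & $\mathsf G_2$ & $\SU(3)$ & $\Z/2$\\
12 & $\mathsf F_4$ & $\Spin(9)$, $\Spin(8)$, $\Spin(7)$ & $1$, $\mathfrak S_3$, $\UU(1).2$\\
13 & $\mathsf E_6$ & $\mathsf F_4$, $\Spin(10)$, $\Spin(9)$ & $\Z/3$, $\UU(1)$, $\UU(1)$\\
14 & $\mathsf E_7$ & $\mathsf E_6$, $\Spin(12)$ & $\UU(1).2$, $\SO(3)$\\
15 & $\mathsf E_8$ & $\mathsf E_7$ & $\SO(3)$\\
\hline
\end{tabular}
\end{table}

In the last column, $\UU(1).2$ denotes any group with two components whose identity component is a circle on which the other component acts by inversion. The normalizers are obtained as follows. In the classical cases, the natural module of $K$ is the sum of an irreducible $L$-module and of a trivial one. The normalizer preserves both summands, and it is given by Schur's lemma together with the outer automorphisms of $L$ which preserve the first summand. In rows 6--10 one then takes the inverse image in the spin group.

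In the exceptional cases, all the subgroups but two correspond to root subsystems. Their normalizer is generated by its identity component and by the stabilizer of the subsystem in the Weyl group. The other two lie in $\mathsf E_6$. The normalizer of $\mathsf F_4$ is its product with the center. The normalizer of $\Spin(9)$ centralizes the central involution of $\Spin(9)$, so it lies in $\Spin(10)\cdot\UU(1)$. It equals $\Spin(9)\cdot\UU(1)$, because this circle contains the center of $\Spin(10)$.

Rows 1 and 2 require the following lemma.

\begin{lem}\label{matrices}
Let $C=\UU(m)$ (resp. $C=\OO(m)$), and let $F\subset\ol F\subset C$ be closed subgroups with $F$ normal in $\ol F$. Suppose that they have the same orbits, under conjugation, on the positive definite hermitian (resp. real symmetric) matrices. Then $\ol F\subset F\cdot Z(C)$, or else $C=\OO(m)$ and $F\supset\SO(m)$. In particular $\ol F/F$ is cyclic, and it has order at most two if $C=\OO(m)$.
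\end{lem}

\begin{proof}
Choose a positive definite matrix $Y$ with distinct eigenvalues which is principal for $\ol F$. We may assume that $Y$ is diagonal. Then $\ol F=F\,\ol F_Y$, and $\ol F_Y$ consists of diagonal matrices. If they are all scalar, we are done.

Otherwise let $s\in\ol F_Y$ be non-scalar. It acts trivially on the normal space to the orbit $\ol FY=FY$, hence on $[\gc,Y]/[\gf,Y]\simeq\gc/(\gf+\gc_Y)$. It acts semisimply on $\gc$, it preserves $\gf$ and it fixes $\gc_Y$. Therefore
\[
(1-s)\gc=(1-s)^2\gc\subset\gf .
\]
The space $(1-s)\gc$ consists of the matrices in $\gc$ whose diagonal blocks, relative to the eigenspaces of $s$, are zero. These generate $\su(m)$ (resp. $\so(m)$), so $F$ contains $\SU(m)$ (resp. $\SO(m)$). In the unitary case this gives $F\cdot Z(C)=C$.
\end{proof}

\begin{prop}\label{large}
If $\gh$ has a large ideal, then $A(K,H)$ is cyclic, unless $K=\Spin(8)$ and $H=\mathsf G_2$, which is an instance of \textup{(E1)}.
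\end{prop}

\begin{proof}
We argue by induction on $\dim K$, and we may assume $H\neq K$. Let $L\subset H$ be the connected subgroup corresponding to the sum of the large ideals of $\gh$. Then $N_K(H)\subset N_K(L)$. Set
\[
C=N_K(L)/L,\qquad F=H/L,\qquad\ol F=\ol H/L.
\]
By Lemma \ref{central}, $A(K,H)=\ol F/F$ is central in $N_C(F)/F$. If $L$ is not simple, then $C=\Z/2$ by Theorem \ref{list}. So we may assume that $L$ occurs in Table \ref{table}.

If $C$ is cyclic, there is nothing to prove. If $C=\mathfrak S_3$, then the center of $N_C(F)/F$ has order at most two. The same holds if $C=\UU(1).2$. Indeed, if $F\subset C^\circ$, then $C/F$ is either $\Z/2$ or again of the form $\UU(1).2$; otherwise
\[
N_C(F)/F\simeq\{t\in C^\circ:t^2\in F\}/(F\cap C^\circ).
\]
If $C=(\Z/2)^2$, then $K=\Spin(8)$ and $L=\mathsf G_2$, and $C/F$ is cyclic unless $H=L$.

Suppose that $C$ is $\Sp(m)$, $\SU(2)$ or $\SO(3)$. Every irreducible $C$-module $U$, regarded as an $N_K(L)$-module, occurs in some $V_\lambda$, and then $U^F\subset V_\lambda^H$. So $\ol F$ acts by scalars on $U^F$, that is, $A(K,H)\subset A(C,F)$. The latter group is cyclic by Proposition \ref{small} and by the inductive hypothesis, applied to the universal cover of $C$.

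There remain rows 1 and 2. Set $m=n-k$, so that $m<k$. The orthogonal complement of the Lie algebra of $N_K(L)$ is contained in $\gm$, and it is the space of the complex (resp. real) matrices $X$ of size $k\times m$. The map $X\mapsto X^*X$ is equivariant for $N_K(L)\to C$, and its image contains all the positive definite matrices. By Lemma \ref{central} ii), $F$ and $\ol F$ have the same orbits on these matrices, and Lemma \ref{matrices} applies.
\end{proof}

\section{The classification.}

Propositions \ref{small} and \ref{large} together with Example \ref{exceptions} show that $A(K,H)$ fails to be cyclic exactly in the cases (E1) and (E2). By Proposition \ref{criterion} we obtain our main result.

\begin{thm}\label{main}
Let $K$ be a simply connected compact simple Lie group and let $H\subset K$ be a closed subgroup. The following conditions are equivalent:
\begin{itemize}
\item[i)] $H$ is the stabilizer of a vector in an irreducible complex $K$-module;
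\item[ii)] $H$ is the stabilizer of a vector in an irreducible real $K$-module;
\item[iii)] $A(K,H)$ is cyclic;
\item[iv)] the pair $(K,H)$ satisfies neither \textup{(E1)} nor \textup{(E2)}.
\end{itemize}
\end{thm}

In order to treat closed orbits of complex groups, we also need to know when $A(K,H)$ is infinite. This is closely related to \cite[Thm. 1.3 (c)]{Lo1}, and it follows quickly from the previous sections.

\begin{prop}\label{infinite}
The group $A(K,H)$ is infinite if and only if, up to an automorphism of $K$, one of the following holds:
\begin{itemize}
\item[(N1)] $K=\SU(n)$ and $\SU(k)\subset H\subset\mathrm S(\UU(k)\times\UU(n-k))$ with $n/2<k<n$, and $H$ does not contain the central circle of the last group;
\item[(N2)] the pair $(K,H^\circ)$ is $(\SU(2k+1),\Sp(k))$ or $(\Spin(4k+2),\SU(2k+1))$ with $k\geq2$, or $(\mathsf E_6,\Spin(10))$.
\end{itemize}
\end{prop}

\begin{proof}
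By Proposition \ref{small} we may assume that $\gh$ has a large ideal, and we keep the notation of the proof of Proposition \ref{large}. If $C$ is $\Sp(m)$, $\SU(2)$ or $\SO(3)$, then all the $C$-modules are self-dual. So every character of $A(C,F)$ has order at most two, and $A(K,H)$ is finite. By that proof, the only other cases to examine are row 1 and the case where $C=\UU(1)$ and $F$ is finite.

In row 1, set $m=n-k$ and extend $V_\lambda$ to $\UU(n)$. If the character $\det^j$ of $\UU(k)$ occurs in $V_\lambda$, the branching rule gives $\lambda_k\geq j\geq\lambda_{m+1}$. Since $k\geq m+1$, this forces $j=\lambda_k$. So $Z(C)$ acts by scalars on every $V_\lambda^L$, and by Lemma \ref{matrices} we get $\ol F=F\cdot Z(C)$. This gives (N1).

There are five cases with $C=\UU(1)$. In the three listed in (N2) we have $\dim V_\lambda^L\leq1$ for all $\lambda$ by \cite{Kr}, so $A(K,H)=C/F$ is a circle. The other two are $\Spin(7)\subset\Spin(10)$ and $\Spin(9)\subset\mathsf E_6$. There the module of dimension $10$ (resp. $27$) contains two $L$-fixed eigenvectors of $C$ with different weights. Their $|F|$-th powers are $H$-fixed vectors of one irreducible module, again with different weights. Hence $\ol F\neq C$, and $A(K,H)$ is finite.
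\end{proof}

Let now $G$ be the complexification of $K$. Every reductive subgroup of $G$ is conjugate to the complexification $H_\C$ of a closed subgroup $H\subset K$.

\begin{cor}\label{complex}
\begin{itemize}
\item[i)] $G/H_\C$ is isomorphic to an orbit in a simple $G$-module if and only if neither \textup{(E1)} nor \textup{(E2)} holds.
\item[ii)] $G/H_\C$ is isomorphic to a closed orbit in a simple $G$-module if and only if none of \textup{(E1)}, \textup{(E2)}, \textup{(N1)} and \textup{(N2)} holds.
\end{itemize}
\end{cor}

\begin{proof}
The group of central automorphisms of $G/H_\C$ is $R/H_\C$, where $R\subset N_G(H_\C)$ consists of the elements which act as a scalar on every $V_\lambda^H$. The normalizer of $H_\C$ is stable under the adjoint map $g\mapsto g^*$ defined by $K$, and it preserves the spaces $V_\lambda^H$. So $R$ is stable under this map too, and it is the complexification of $R\cap K=\ol H$. Hence $R/H_\C$ is the complexification of $A(K,H)$.

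By \cite[Thm. 1.3 and Thm. 1.4]{Lo2}, $G/H_\C$ is an orbit in a simple module if and only if this group is finite cyclic or a one-dimensional torus, and it is a closed orbit in a simple module if and only if this group is finite cyclic. The claims follow from Theorem \ref{main} and Proposition \ref{infinite}.
\end{proof}

\end{document}
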